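\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\se}{\mathfrak{s}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
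\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Odd reflections and finite-dimensional representations\\ of shifted super Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the odd reflections of the Yangian $\Y(\gl_{m|n})$ to arbitrary shifts,
where they multiply irreducible characters by explicit factors. We give a closed
transition formula between any two parity sequences, and a non-recursive
finite-dimensionality criterion for every parity sequence and every shift.
None of its polynomiality conditions can be omitted. This solves a problem of Lu and Peng and
determines the highest weights of the finite-dimensional irreducible representations of all
finite $\Wc$-superalgebras of type $A$.
\end{abstract}

\section{Introduction}\label{sec:int}

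Nazarov's Yangian $\Y(\gl_{m|n})$ \cite{N} has a triangular decomposition for each
{\em parity sequence} $\se$, an arrangement of $m$ zeros and $n$ ones. The corresponding
presentations are due to Gow~\cite{G} for the {\em standard} sequence $0\dots01\dots1$
and to Peng~\cite{P16} in general. Each of them defines a family of subalgebras,
the {\em shifted super Yangians}, and Peng~\cite{P21} showed that every finite
$\Wc$-superalgebra of type $A$ is a quotient of such a subalgebra. In this
application $\se$ lists the parities of the Jordan blocks of a nilpotent element in
the order of their sizes, so non-standard sequences cannot be avoided.

For the standard sequence, Zhang~\cite{Z} determined which irreducible highest weight
$\Y(\gl_{m|n})$-modules are finite-dimensional. Molev~\cite{M} found how the highest weight
changes when two adjacent terms of $\se$ are exchanged, and Lu~\cite{L} gave another proof.
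Iteration of these {\em odd reflections} gives an algorithm which tests finite-dimensionality
for any $\se$. They also enter the orthosymplectic classification, recently completed by
Huang and Lu~\cite{HL}. For the shifted super Yangians, Lu and Peng~\cite{LP} obtained
a criterion for the standard sequence, extending the theorem of Brundan and
Kleshchev~\cite{BK} in the even case. They note that for general $\se$ no explicit criterion
is available even without a shift, and they pose the problem of finding either a criterion or a
testing procedure for the shifted algebras \cite[Sec.~1]{LP}.

We provide both. First we extend the odd reflections to all shifts $\mu\in\ZZ^{m+n}$
(Theorem~\ref{thm:char}). In contrast with \cite{M}, the two modules related by a reflection
need not be isomorphic: the reflection at the positions $i,i+1$ multiplies the character
by $(y_i+y_{i+1})^{\mu_{i+1}-\mu_i}$. Next we express the result of an arbitrary chain of
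reflections by a closed formula (Theorem~\ref{thm:closed}). Finally, we prove a
finite-dimensionality criterion which involves no reflections at all (Theorem~\ref{thm:fd}).
For $\Y(\gl_{m|n})$ itself it reads as follows. The ratios of the components $\la_a(u)$
of the highest weight must be rational. Moreover, whenever $j$ is the first index after $i$
with $\se_j=\se_i$, there must be a monic polynomial $P(u)$ such that, with $s=(-1)^{\se_i}$,
\[
\frac{\la_j(u)}{\la_i(u)}=\frac{P(u)}{P(u+s)}
\qquad\text{and}\qquad
P(u)\prod_{l=1}^t\frac{\la_{k_l}(u-sl)}{\la_i(u-sl)}\in\CC[u]
\]
for all $j>k_1>\dots>k_t>i$. A shift only adds a polynomial factor to the first relation.
We show that each of these polynomiality conditions is needed (Proposition~\ref{prop:sharp})
and apply the criterion to $\Wc$-superalgebras (Corollary~\ref{cor:w}).
Their finite-dimensional modules have been studied by other methods by
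Xiao~\cite{X} and by Cheng and Wang~\cite{CW}; our contribution is the description
in terms of Yangian highest weights.

To pass to arbitrary shifts, we complete a shifted weight to an unshifted one by adding zeros and poles
in generic cosets of $\CC/\ZZ$. Irreducible characters factorize over these cosets.
This reduces the problem to Molev's theorem and a calculation in a two-dimensional module.
The factorization is proved by adapting the Drinfeld tensor product in the form used by Gautam and
Toledano Laredo~\cite{GTL}. The one-dimensional modules that we use are super versions of the
positive prefundamental modules of \cite{HZ}. The closed formula was suggested by viewing
an odd reflection as a tropical form of the whirl--curl relation of Lam and Pylyavskyy~\cite{LaP}.

\section{Definition and basic properties of the shifted Yangians}\label{sec:def}

Set $N=m+n$, fix a parity sequence $\se=\se_1\dots\se_N$ and put $s_a=(-1)^{\se_a}$.
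An index $a$ is {\em even} if $s_a=1$ and {\em odd} otherwise.
The Yangian $\Y(\gl^{\se}_{m|n})$ is generated by the coefficients of the series
$t_{ab}(u)=\de_{ab}+\sum_{r\ge1}t_{ab}^{(r)}u^{-r}$ of parity $\se_a+\se_b$, subject to
\[
(u-v)\,[t_{ab}(u),t_{cd}(v)]=(-1)^{\se_a\se_b+\se_a\se_c+\se_b\se_c}
\big(t_{cb}(u)\,t_{ad}(v)-t_{cb}(v)\,t_{ad}(u)\big).
\]
All brackets are supercommutators, and modules are considered up to a change of parity.
The Gauss decomposition of $[t_{ab}(u)]$ yields diagonal series $d_a(u)$ and simple root
generators $e_j^{(r)},f_j^{(r)}$, where $1\le j<N$ and $r\ge1$.
Given nonnegative integers $\si_{j,j+1}$ and $\si_{j+1,j}$, the {\em shifted super Yangian}
$\Y^{\se}(\si)$ is the subalgebra generated by the coefficients of all $d_a(u)$, the
$e_j^{(r)}$ with $r>\si_{j,j+1}$ and the $f_j^{(r)}$ with $r>\si_{j+1,j}$; see \cite{P21}.

Odd reflections will turn positive shifts into negative ones. We therefore work with
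algebras which are defined for all shifts and retain only the relations needed for
highest weight theory. Put
\[
\ga_{aj}(u)=1-s_a(\de_{aj}-\de_{a,j+1})\,u^{-1},
\]
and let $\res$ denote the coefficient of $u^{-1}$ in a Laurent series in $u^{-1}$.

\begin{defin}
For $\mu\in\ZZ^N$ the superalgebra $\Ac^{\se}_\mu$ is generated by the pairwise commuting
even coefficients of the series $D_a(u)=u^{\mu_a}\big(1+\sum_{r\ge1}D_a^{(r)}u^{-r}\big)$, $1\le a\le N$,
and by elements $E_j[\phi]$, $F_j[\phi]$, $1\le j<N$, of parity $\se_j+\se_{j+1}$,
which depend linearly on $\phi\in\CC[x]$. With $H_j(u)=D_j(u)^{-1}D_{j+1}(u)$, the relations are
\begin{align}
E_j[\phi]\,D_a(u)&=D_a(u)\,E_j[\phi\,\ga_{aj}(u-x)],\label{DE}\\
D_a(u)\,F_j[\phi]&=F_j[\phi\,\ga_{aj}(u-x)]\,D_a(u),\label{DF}\\
\big[E_j[\phi],F_k[\psi]\big]&=-s_{j+1}\,\de_{jk}\res\phi(u)\psi(u)H_j(u),\label{EF}
\end{align}
where $\ga_{aj}(u-x)$ is expanded in $\CC[x][[u^{-1}]]$.
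\end{defin}

If $\mu_{j+1}-\mu_j=\si_{j,j+1}+\si_{j+1,j}$ for all $j$, then there is an epimorphism
$\Ac^{\se}_\mu\to\Y^{\se}(\si)$ given by
\begin{equation}\label{epi}
D_a(u)\mapsto u^{\mu_a}d_a(u),\qquad E_j[x^r]\mapsto e_j^{(r+1+\si_{j,j+1})},\qquad
F_j[x^r]\mapsto f_j^{(r+1+\si_{j+1,j})}.
\end{equation}
Indeed, \eqref{DE}--\eqref{EF} become the usual relations for the brackets
$[d,e]$, $[d,f]$ and $[e,f]$; see \cite[Sec.~2.1]{LP}.

The functions $g_{jk}(u)=\ga_{j+1,k}(u)/\ga_{jk}(u)$ are
\[
g_{jj}(u)=\frac{u+s_{j+1}}{u-s_j},\qquad g_{j,j+1}(u)=\frac{u-s_{j+1}}{u},\qquad
g_{j+1,j}(u)=\frac{u}{u+s_{j+1}},
\]
and $g_{jk}(u)=1$ otherwise. They satisfy $g_{jk}(u)\,g_{kj}(-u)=1$, and
\begin{equation}\label{H}
\begin{aligned}
E_k[\phi]\,H_j(u)&=H_j(u)\,E_k[\phi\,g_{jk}(u-x)],\\
H_j(u)^{\pm1}F_k[\phi]&=F_k[\phi\,g_{jk}(u-x)^{\pm1}]\,H_j(u)^{\pm1}.
\end{aligned}
\end{equation}
Note also that the assignment
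\begin{equation}\label{flip}
\begin{gathered}
D_a(u)\mapsto(-1)^{\mu_a}D_a(-u),\qquad E_j[\phi(x)]\mapsto E_j[\phi(-x)],\\
F_j[\phi(x)]\mapsto(-1)^{\mu_{j+1}-\mu_j}F_j[\phi(-x)]
\end{gathered}
\end{equation}
identifies $\Ac_\mu^{\se}$ with the algebra for which all signs $s_a$ are reversed.

\section{Highest weight representations}\label{sec:hw}

An element of $u^p(1+u^{-1}\CC[[u^{-1}]])$ with $p\in\ZZ$ will be called a {\em monic series
of degree $p$}. Rational functions are identified with their expansions at infinity.
A {\em weight} of degree $\mu$ is a tuple $\la=(\la_1(u),\dots,\la_N(u))$ of
monic series of degrees $\mu_1,\dots,\mu_N$. Weights are multiplied componentwise.
We call $\la$ {\em rational} if all ratios $\la_a(u)/\la_b(u)$ are rational functions.
Its {\em support} is then the union of the cosets $z+\ZZ$, where $z$ runs over the zeros and poles of
these ratios. A {\em highest vector} of weight $\la$ is a nonzero homogeneous vector $\xi$ with
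$E_j[\phi]\,\xi=0$ and $D_a(u)\,\xi=\la_a(u)\,\xi$ for all $j$, $\phi$ and $a$.

\begin{prop}\label{prop:hw}
For each weight $\la$ of degree $\mu$ there is a unique irreducible $\Ac^{\se}_\mu$-module
$L(\la)=L^{\se}(\la)$ with a highest vector of weight $\la$. Every finite-dimensional
irreducible $\Ac^{\se}_\mu$-module has this form, with $\la$ rational.
\end{prop}

\begin{proof}
Let $M$ be the tensor algebra of the space of symbols $F_j[\phi]$, with the unit $\xi$,
and let these symbols act by left multiplication. For fixed $j_1,\dots,j_r$
identify the span of the vectors $F_{j_1}[\phi_1]\dots F_{j_r}[\phi_r]\,\xi$
with $\CC[x_1,\dots,x_r]$, and let $D_a(u)$ act on it as multiplication by
$\la_a(u)\prod_b\ga_{aj_b}(u-x_b)$. Define $E_j[\phi]$ recursively by $E_j[\phi]\,\xi=0$ and
\eqref{EF}. Only \eqref{DE} needs checking. By \eqref{DF} and \eqref{EF}, the coefficients of
\[
D_a(u)^{-1}E_j[\phi]\,D_a(u)-E_j[\phi\,\ga_{aj}(u-x)]
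\]
supercommute with all $F_k[\psi]$. They annihilate $\xi$, hence vanish on $M$.

Any module generated by a highest vector of weight $\la$ is a quotient of $M$.
The operators $s_aD_a^{(1)}$ are diagonalizable on $M$, and $F_j[\phi]$ lowers their $j$-th
eigenvalue by $1$ and raises the $(j+1)$-th by $1$. Thus $\CC\xi$ is a joint eigenspace,
and $M$ has a unique maximal proper submodule.

In a finite-dimensional module, some joint generalized eigenspace of the $D_a^{(1)}$ is
annihilated by all $E_j[\phi]$. It contains a homogeneous common eigenvector $\xi$ of the $D_a(u)$.
For each $j$ we have $F_j[\psi]\,\xi=0$ for some $\psi\ne0$.
Applying all $E_j[\phi]$, we find that $\psi(u)\la_{j+1}(u)/\la_j(u)$ is a polynomial.
\end{proof}

By uniqueness, the irreducible $\Y^{\se}(\si)$-module with the highest weight
$(u^{-\mu_a}\la_a(u))_a$ pulls back to $L(\la)$ under \eqref{epi}.
So our results on $L(\la)$ apply to all shifted super Yangians. The case $\mu=0$ gives
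the $\Y(\gl^{\se}_{m|n})$-modules considered in \cite{M}, since $d_a(u)$ and $t_{aa}(u)$
agree on a highest vector.

For $w\in\CC^N$, the {\em weight space} $L(\la)_w$ is the subspace on which $s_aD_a^{(1)}=w_a$ for all $a$.
Its {\em depth} is the number of operators $F_j[\phi]$ needed to reach it from $\xi$.
A vector of $L(\la)$ annihilated by all $E_j[\phi]$ is proportional to $\xi$, because
its components of positive depth generate proper submodules.

Call a weight $\om$ {\em positive} if all ratios $\om_{j+1}(u)/\om_j(u)$ are polynomials.

\begin{lem}\label{lem:pos}
If $\om$ is positive, then $\dim L(\om)=1$ and $\dim L(\la\om)\le\dim L(\la)$ for all $\la$.
\end{lem}

\begin{proof}
The assignment $D_a(u)\mapsto\om_a(u)D_a(u)$, $E_j[\phi]\mapsto E_j[\phi\,\om_{j+1}/\om_j]$,
$F_j[\phi]\mapsto F_j[\phi]$ respects the relations. The pullback of $L(\la)$
has $L(\la\om)$ as a subquotient. For the first claim take $\la=(1,\dots,1)$.
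\end{proof}

\begin{lem}\label{lem:poles}
Let $\la$ be rational with support $X$. Each weight space $L(\la)_w$ is finite-dimensional.
Moreover, there is a monic polynomial $\Pi$ with all roots in $X$ such that, on this space,
$E_j[\Pi\phi]=F_j[\Pi\phi]=0$ and $\Pi(u)H_j(u)^{\pm1}$ are polynomials in $u$, for all $j$ and $\phi$.
\end{lem}

\begin{proof}
Use induction on the depth, and let $\Pi_0$ serve all spaces of smaller depth.
If the depth is positive, then $L(\la)_w$ is spanned by vectors $F_k[\psi]\,v$ with
$v$ of smaller depth and $\psi$ taken modulo $\Pi_0$. So it is finite-dimensional. For $c\in\ZZ$ we have
\[
\frac1{u+c-x}\equiv\frac{1}{\Pi_0(u+c)}\cdot\frac{\Pi_0(u+c)-\Pi_0(x)}{u+c-x}\mod\Pi_0(x).
\]
Hence, by \eqref{H}, the series $H_j(u)^{\pm1}$ are rational on $L(\la)_w$ with poles in $X$.
At depth zero this holds by assumption. Choose a multiple $\Pi$ of $\Pi_0$, with roots in $X$, which clears
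their denominators. Relation \eqref{EF} gives $E_j[\Pi\phi]\,F_k[\psi]\,v=0$ for $v$ of smaller depth,
so $E_j[\Pi\phi]$ vanishes on $L(\la)_w$. It also gives $E_k[\psi]\,F_j[\Pi\phi]\,v=0$
for $v\in L(\la)_w$ and all $k,\psi$. Therefore $F_j[\Pi\phi]\,v=0$.
\end{proof}

For rational $\la$ we can thus define the character
\[
\ch L(\la)=\sum_w\dim L(\la)_w\;y_1^{w_1}\dots y_N^{w_N}.
\]

\begin{prop}\label{prop:fact}
If $\la$ and $\nu$ are rational weights with disjoint supports, then
$\ch L(\la\nu)=\ch L(\la)\,\ch L(\nu)$.
\end{prop}

\begin{proof}
Put $V=L(\la)$ and $W=L(\nu)$, and let $X_V,X_W$ be the supports. Superscripts $V$ and $W$
indicate the action on a factor of $V\ot W$, with the usual sign rule. Each calculation below
involves finitely many weight spaces, and we choose coprime polynomials $\Pi_V,\Pi_W$ which serve them
as in Lemma~\ref{lem:poles}.

The operators $E_j^V[\phi]$ and $F^V_j[\phi]$ depend only on $\phi$ modulo $\Pi_V$, so they make sense
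for rational $\phi$ without poles in $X_V$. Since $H^W_j(x)$ has no such poles, we can write
$H^W_j(x)\equiv\sum_r x^rZ_r$ modulo $\Pi_V(x)$, with operators $Z_r$ acting on $W$, and set
$F_j^V[\phi H_j^W]=\sum_rF_j^V[\phi\,x^r]\,Z_r$. Define $E^W_j[\phi H^V_j]$ similarly. We claim that
\begin{equation}\label{cop}
\begin{gathered}
D_a(u)=D_a^V(u)\,D_a^W(u),\\
E_j[\phi]=E_j^V[\phi]+E_j^W[\phi H_j^V],\qquad
F_j[\phi]=F_j^V[\phi H_j^W]+F_j^W[\phi]
\end{gathered}
\end{equation}
make $V\ot W$ a module isomorphic to $L(\la\nu)$. This will prove the proposition.

Relations \eqref{DE} and \eqref{DF} hold for each summand separately. The left hand side of \eqref{EF} consists of
four brackets. The bracket $\big[E^V_j[\phi],F^V_k[\psi H^W_k]\big]$ equals $-s_{j+1}\de_{jk}$ times
the sum of the residues of $\phi\,\psi\,H_j^VH_j^W$ at the points of $X_V$. The bracket
$\big[E^W_j[\phi H^V_j],F^W_k[\psi]\big]$ gives the same expression with $X_W$.
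Together they yield the right hand side of \eqref{EF}. Clearly $\big[E_j^V[\phi],F_k^W[\psi]\big]=0$.

For the remaining bracket use the variable $x$ in $E_j^W$ and the variable $x'$ in $F_k^V$. The product
$E_j^W[\phi H_j^V]\,F_k^V[\psi H_k^W]$ involves $H_j^V(x)F_k^V$ on the first factor
and $E_j^WH_k^W(x')$ on the second. In the opposite product both orders are reversed.
On weight spaces, \eqref{H} are identities of rational functions in $u$. They may be used at $u=x$ and $u=x'$,
because $x-x'+c$ is invertible modulo $\big(\Pi_W(x),\Pi_V(x')\big)$ for all $c\in\ZZ$.
They show that reversing the two orders multiplies $\phi(x)\psi(x')$ by
$g_{jk}(x-x')\,g_{kj}(x'-x)=1$. So this bracket is zero, and \eqref{cop} defines a module.

The product $\xi_V\ot\xi_W$ of the highest vectors is a highest vector of weight $\la\nu$.
Let $U$ be a nonzero submodule. The classes of $\phi$ modulo $\Pi_V$ and $\Pi_W$
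can be chosen independently, so $U$ is stable under each of the four summands in \eqref{cop}.
Applying the $E_j^V[\phi]$ we obtain a nonzero vector of $U$ in $\xi_V\ot W$. On this subspace
$H_j^V$ is a scalar function, invertible modulo $\Pi_W$. Hence $U$ contains $\xi_V\ot\xi_W$, and
applying the $F_j^W[\phi]$ we get $\xi_V\ot W\subset U$. Finally, suppose that $v\ot W\subset U$ for
a weight vector $v$. For $v'\in W$ write $H_j^W(x)^{-1}v'\equiv\sum_rx^rv'_r$ modulo $\Pi_V(x)$. Then
\[
F_j^V[\phi]\,(v\ot v')=\sum_rF_j^V[\phi\,x^rH_j^W]\,(v\ot v'_r)\in U.
\]
Induction on the depth of $v$ gives $U=V\ot W$.
\end{proof}

We will rely on two known cases of the next statement. The case $\mu=0$ is Zhang's theorem
\cite{Z}; see also \cite[Thm~3.3]{M}. The case $\se=00$ with $\mu_1\le\mu_2$ is due to Brundan and
Kleshchev \cite[Thm~7.9 and Cor.~7.10]{BK}. The algebras $\Y^{\se}(\si)$ with standard $\se$
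were treated in \cite{LP}, but we need all $\mu\in\ZZ^N$.

\begin{prop}\label{prop:st}
Let $\se$ be standard and let $\la$ be a rational weight of any degree $\mu$. Then $L(\la)$ is finite-dimensional
if and only if for each $j\ne m$ there are monic polynomials $P_j,Q_j$ such that
\begin{equation}\label{st}
\frac{\la_{j+1}(u)}{\la_j(u)}=Q_j(u)\,\frac{P_j(u)}{P_j(u+s_j)}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $\dim L(\la)<\infty$ and $j\ne m$. If $d=\mu_j-\mu_{j+1}$ were positive, then the
commutator of the even operators $E_j[1]$ and $F_j[x^{d-1}]$ would be a nonzero scalar, which is impossible.
So $\mu_j\le\mu_{j+1}$. The cyclic span of $\xi$ under $D_j,D_{j+1},E_j,F_j$ has
$L(\la_j,\la_{j+1})$ as a quotient. Now \eqref{st} follows from the Brundan--Kleshchev theorem,
combined with \eqref{flip} if $s_j=-1$.

Conversely, assume \eqref{st}. By Lemma~\ref{lem:pos} and Proposition~\ref{prop:fact}, the dimension
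does not change if we multiply all $\la_a$ with $a>m$ by $u-z$, where $z$ is outside the support.
So, if $0<m<N$, we may assume that $\mu_{m+1}\ge\mu_m$, and we let $Q_m$ be any monic polynomial
of degree $\mu_{m+1}-\mu_m$. Define a positive weight by $\om_1=u^{\mu_1}$ and $\om_{j+1}=\om_jQ_j$.
Then $\la\om^{-1}$ has degree $0$ and satisfies the conditions of Zhang's theorem.
It remains to apply Lemma~\ref{lem:pos}.
\end{proof}

\section{Odd reflections}\label{sec:or}

In this section $\la$ is a rational weight of an arbitrary degree $\mu$. Suppose that $s_i\ne s_{i+1}$,
and write $\la_i=CA$ and $\la_{i+1}=CB$, where $A,B$ are coprime monic polynomials and $C$ is a monic series.
The {\em reflection at $i$} replaces $\se$ by the sequence $\wt\se$ in which the terms $i$ and $i+1$ are exchanged,
and $\la$ by the weight $\wt\la$ with
\begin{equation}\label{refl}
\wt\la_i(u)=C(u)\,B(u-s_i),\qquad\wt\la_{i+1}(u)=C(u)\,A(u-s_i)
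\end{equation}
and $\wt\la_a=\la_a$ otherwise. This operation is involutive. It preserves the support
and exchanges $\mu_i$ and $\mu_{i+1}$. For $\mu=0$, Molev's theorem
\cite[Thm~4.4, Cor.~4.6 and the paragraph after it]{M}, also proved in \cite{L},
states that exchanging the labels $i$ and $i+1$ in the $t_{ab}(u)$ identifies
$L^{\se}(\la)$ with $L^{\wt\se}(\wt\la)$.

Draw $\se$ as a lattice path across an $m\times n$ rectangle and write $\la_a$ on its $a$-th edge.
A reflection moves the path over a unit square. The labels extend uniquely to all edges of the rectangle
so that \eqref{refl} holds in every square: working away from the path on either side, we produce
each new edge from exactly one square. Hence all chains of reflections from $\se$ to a given sequence $\se'$
lead to the same weight $\la'$, and each of its components depends only on the corresponding edge.

If $a$ is the position of the $r$-th zero (respectively, one) of $\se$, let $a'$ be the position of the
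$r$-th zero (respectively, one) of $\se'$. In characters of modules associated with $\se'$
we attach the variable $y_a$ to the position $a'$.

\begin{thm}\label{thm:char}
For any two parity sequences $\se,\se'$ and any rational weight $\la$ of degree $\mu$,
\begin{equation}\label{char}
\ch L^{\se'}(\la')=\ch L^{\se}(\la)\prod_{a<b,\ a'>b'}(y_a+y_b)^{\mu_b-\mu_a},
\end{equation}
where factors with negative exponents are to be moved to the left hand side.
In particular, $L^{\se'}(\la')$ is finite-dimensional if and only if $L^{\se}(\la)$ is.
\end{thm}

\begin{proof}
The last claim follows by summing the coefficients, which are nonnegative.
For \eqref{char} it suffices to consider one reflection, that is, to prove
\begin{equation}\label{one}
\ch L^{\wt\se}(\wt\la)=(y_i+y_{i+1})^{\mu_{i+1}-\mu_i}\,\ch L^{\se}(\la).
\end{equation}
For $\mu=0$ this holds by Molev's theorem, as $D_a^{(1)}$ acts by $t_{aa}^{(1)}$.

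Put $z_j=y_{j+1}/y_j$. We first check that both characters in \eqref{one} belong, up to a monomial factor,
to the integral domain $\ZZ[z_i^{\pm1}][[z_j:j\ne i]]$. When the exponents of the $z_j$ with $j\ne i$ are fixed,
those of $z_i$ are bounded below in $\ch L^{\se}(\la)$ and bounded above in $\ch L^{\wt\se}(\wt\la)$.
For $\mu=0$ the characters coincide, so both bounds hold. In general, note that
$\wt{\la\nu}=\wt\la\,\wt\nu$ whenever the supports of $\la$ and $\nu$ are disjoint. Take such a weight $\nu$ of
degree $-\mu$. By Proposition~\ref{prop:fact}, the characters for $\la$ are, up to monomials,
dominated coefficientwise by those for $\la\nu$. This proves the assertion.

Characters can therefore be cancelled, and Proposition~\ref{prop:fact} gives the following principle:
if $\la$ and $\nu$ have disjoint supports and \eqref{one} holds for two of the weights $\la,\nu,\la\nu$,
then it holds for the third.

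For $0\le l<N$ and $z\in\CC$ consider the positive weight $\om_{l,z}$ whose first $l$ components are $1$
and whose other components are $u-z$. If $l\ne i$, it is fixed by the reflection, and both sides of \eqref{one}
are the same monomial. Let $\la=\om_{i,z}$ and $s=s_i$. Then
\[
\wt\la=(1,\dots,1,\ u-z-s,\ 1,\ u-z,\dots,u-z),
\]
with $u-z-s$ in position $i$. The module $L^{\wt\se}(\wt\la)$ has a basis $\xi,\eta$ with
\[
F_i[\phi]\,\xi=\phi(z+s)\,\eta,\qquad E_i[\phi]\,\eta=-s\,\phi(z+s)\,\xi,
\]
all other matrix elements of the $E_j[\phi]$ and $F_j[\phi]$ being zero. The eigenvalues of the $D_a(u)$ on $\eta$ are
\[
\Big(1,\dots,1,\ u-z,\ \frac{u-z}{u-z-s},\ u-z,\dots,u-z\Big).
\]
Indeed, these eigenvalues are the ones required by \eqref{DE} and \eqref{DF}. Relation \eqref{EF} holds because, on
both vectors, $H_i(u)=(u-z-s)^{-1}$ and the other $H_j(u)$ are polynomials. The vectors $\xi$ and $\eta$ contribute
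$y_{i+1}\ch L^{\se}(\la)$ and $y_i\ch L^{\se}(\la)$ to the character. So \eqref{one} holds for all $\om_{l,z}$.

It then holds for $\om_{l,z}^{-1}$, since $\om_{l,z}^{-1}\,\om^{}_{l,z+1/2}$ has degree $0$. The degrees
of the $\om_{l,z}$ form a basis of $\ZZ^N$. Hence any rational $\la$ can be brought to degree $0$ by successive
multiplications by weights $\om_{l,z}^{\pm1}$, each time with $z$ in a new coset.
The principle above now gives \eqref{one} for $\la$.
\end{proof}

We will now compute $\la'$ directly. A finite nonempty family of monic series with rational ratios spans a free
$\CC[u]$-module of rank one. We call its monic generator the {\em gcd} of the family.
For polynomials this is the usual greatest common divisor.

Fix an index $a$. Write $a'-a=\ve q$ with $q\ge0$ and $\ve=\pm1$, and put $\theta=\ve s_a$.
Let $J=(a,a+\ve,a+2\ve,\dots)$ be the shortest such list containing $q$ indices whose parity in $\se$ is
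opposite to that of $a$. Let $p$ be the number of its remaining indices, and let $J^\circ$ be $J$ with $a$ removed.
Both lists are ordered as written. For $I=J$ or $J^\circ$, an {\em $I$-tableau} is a filling of a diagram by elements
of $I$, weakly increasing along rows and down columns, in which no index of the parity of $a$ is repeated in a column
and no index of the opposite parity is repeated in a row; cf.\ \cite{BR}. Set
\[
G^I_{k,l}(u)=\gcd_T\ \prod_{b=1}^k\prod_{c=1}^l\la_{T(b,c)}\big(u+\theta(c-b)\big),
\]
where $T$ runs over the rectangular $I$-tableaux with $k$ rows and $l$ columns. An empty rectangle gives $1$.

\begin{thm}\label{thm:closed}
The components of $\la'$ are given by
\[
\la'_{a'}(u+\theta q)=\frac{G^J_{p,q+1}(u)\;G^{J^\circ}_{p-1,q}(u-\theta)}
{G^J_{p,q}(u)\;G^{J^\circ}_{p-1,q+1}(u-\theta)}.
\]
\end{thm}

\begin{proof}
Replace each $\la_b(u)$ by $(-1)^{\mu_b}\la_b(-u)$, and at the same time either reverse all signs $s_b$
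or reverse the order of the indices. Both operations preserve the rule \eqref{refl} and change the sign of $\theta$.
So we may assume that $\ve=s_a=1$.

We claim that $G^I_{k,l}$ is unchanged by a reflection at $i$ with $i,i+1\in I$. The argument is a weighted version
of the familiar exchange of two adjacent letters in supertableaux. We may suppose that
$\se_i\se_{i+1}=01$. Write $\la_i=CA$ and $\la_{i+1}=CB$ as before.
Group the tableaux according to the placement of the entries other than $i$ and $i+1$. The remaining boxes
form a skew diagram. For either parity sequence, this diagram can be filled with the two letters exactly when it
has no $2\times2$ block. Its connected components are then ribbons, and they are filled independently.

Label the boxes of a ribbon by their contents (column minus row) $c_0,c_0+1,\dots,c_1$.
For $c_0\le c<c_1$ put $Z_c=A$ if the box $c+1$
is to the right of the box $c$, and $Z_c=B$ if it is above. For the order $01$, the box $c$ must contain the even letter in
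the first case and the odd letter in the second, while the box $c_1$ is free. For the order $10$, the same
requirement falls on the box $c+1$, while the box $c_0$ is free. By \eqref{refl}, for both orders the
gcd of the contributions of the two fillings is
\[
\prod_{c=c_0}^{c_1}C(u+c)\prod_{c=c_0}^{c_1-1}Z_c(u+c).
\]
This proves the claim.

Use reflections inside $J^\circ$ to put its odd indices first, and then move $a$ past them.
Let $\nu_1,\dots,\nu_p$ be the resulting components at the even indices of $J$. The index $a$ has arrived at the
position $a'$, so $\nu_1=\la'_{a'}$. In the new order a row of a tableau has at most $q$ odd entries, all on the left.
Hence the last column of a $p\times(q+1)$ tableau consists of the $p$ even indices. Conversely, this column can be
appended to any $p\times q$ tableau, because an even entry in row $b$ has $p-b$ larger even entries below it.
Together with the claim, and the same argument for $J^\circ$, this gives
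\[
\frac{G^J_{p,q+1}(u)}{G^J_{p,q}(u)}=\prod_{b=1}^p\nu_b(u+q+1-b),\qquad
\frac{G^{J^\circ}_{p-1,q+1}(u-1)}{G^{J^\circ}_{p-1,q}(u-1)}=\prod_{b=2}^p\nu_b(u+q+1-b).
\]
The quotient of these expressions is $\nu_1(u+q)$.
\end{proof}

\section{Finite-dimensional irreducible representations}\label{sec:fd}

Call $i<j$ {\em neighbours} if $j$ is the first index after $i$ with $s_j=s_i$.
Let $\la$ be a rational weight and put $s=s_i$. For a monic rational function $P$ and a subset
$K=\{k_1>\dots>k_t\}$ of $\{i+1,\dots,j-1\}$ set
\begin{equation}\label{PK}
P_K(u)=P(u)\prod_{l=1}^t\frac{\la_{k_l}(u-sl)}{\la_i(u-sl)},
\end{equation}
so that $P_\varnothing=P$.

\begin{defin}
The pair of neighbours $(i,j)$ is {\em admissible} for $\la$ if there are monic polynomials $P$ and $Q$ such that
\begin{equation}\label{PQ}
\frac{\la_j(u)}{\la_i(u)}=Q(u)\,\frac{P(u)}{P(u+s)}
\end{equation}
and $P_K(u)$ is a polynomial for every $K\subset\{i+1,\dots,j-1\}$.
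\end{defin}

Note that $\deg Q=\mu_j-\mu_i$. In particular, for $\mu=0$ we have $Q=1$, and $P$ is unique.

\begin{lem}\label{lem:inv}
In the notation of Section~\ref{sec:or}, the pair $(i,j)$ is admissible for $\la$ if and only if
$(i',j')$ is admissible for $\la'$.
\end{lem}

\begin{proof}
A reflection either does not involve the positions $i,\dots,j$, or changes the distance between the two neighbours by one.
As reflections are involutive, it suffices to treat the reflections at $i$ and at $j-1$ when $j>i+1$.
We allow $P$ in \eqref{PQ} to be rational, since its polynomiality is the condition for $K=\varnothing$.

For the reflection at $i$ write $\la_i/\la_{i+1}=A/B$ in lowest terms, so that
$\wt\la_{i+1}(u)=\la_i(u)A(u-s)/A(u)$. Then $(P,Q)$ solves \eqref{PQ} if and only if $(\wt P,Q)$ solves the
corresponding equation for $\wt\la$, where $\wt P(u)=P(u)/A(u-s)$. For $K\subset\{i+2,\dots,j-1\}$ with $|K|=t$,
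a telescoping product gives
\[
P_K(u)=A(u-st-s)\,\wt P_K(u),\qquad P_{K\cup\{i+1\}}(u)=B(u-st-s)\,\wt P_K(u).
\]
Since $A$ and $B$ are coprime, both functions are polynomials if and only if $\wt P_K$ is.

For the reflection at $j-1$ write $\la_{j-1}/\la_j=A/B$ in lowest terms, so that
$\wt\la_{j-1}(u)=\la_j(u)B(u+s)/B(u)$. The solutions of \eqref{PQ} now correspond by $\wt P=P/B$.
For $K\subset\{i+1,\dots,j-2\}$ we find, using \eqref{PQ},
\[
P_K(u)=B(u)\,\wt P_K(u),\qquad P_{K\cup\{j-1\}}(u+s)=Q(u)A(u)\,\wt P_K(u).
\]
If $\wt P_K$ is a polynomial, then so are both functions. The converse holds provided that $Q$ is coprime to $B$.
This can always be arranged. Indeed, replacing $(P(u),Q(u))$ by $(P(u)Q(u),Q(u+s))$ preserves \eqref{PQ} and multiplies
every $P_K$ by $Q$, and we may repeat this replacement until $Q$ and $B$ have no common root.
\end{proof}

\begin{thm}\label{thm:fd}
Let $\se$ be any parity sequence and $\la$ a weight of any degree. The following conditions are equivalent.
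\begin{enumerate}
\item[\rm(i)] The module $L^{\se}(\la)$ is finite-dimensional.
\item[\rm(ii)] The weight $\la$ is rational and every pair of neighbours is admissible.
\item[\rm(iii)] The weight $\la$ is rational, and for all neighbours $i<j$, all
$j>k_1>\dots>k_t>i$ with $t\ge0$, and all $z\in\CC$,
\begin{equation}\label{ineq}
\sum_{l\ge0}\ord_{z+s_il}\frac{\la_j}{\la_i}+\sum_{l=1}^t\ord_{z-s_il}\frac{\la_{k_l}}{\la_i}\ge0,
\end{equation}
where $\ord_z$ is the order of vanishing at $u=z$, negative at a pole.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:hw} we may assume that $\la$ is rational. Condition (i) is invariant under reflections by
Theorem~\ref{thm:char}, and (ii) is invariant by Lemma~\ref{lem:inv}. For the standard sequence they
are equivalent by Proposition~\ref{prop:st}. Hence they are equivalent for every $\se$.

Put $s=s_i$ and denote the first sum in \eqref{ineq} by $\rho(z)$. If \eqref{PQ} holds, then
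\[
\rho(z)=\ord_zP+\sum_{l\ge0}\ord_{z+sl}Q\ge\ord_zP.
\]
So the left hand side of \eqref{ineq} is at least $\ord_zP_K$, and (ii) implies (iii). Conversely, assume (iii).
Choose a half-plane $s\,{\rm Re}\,z\ge-M$ containing the zeros and poles of all ratios $\la_a/\la_b$.
Define a monic polynomial $P$ by $\ord_zP=\rho(z)$ in this half-plane and $\ord_zP=0$ outside it.
The function $Q$ determined by \eqref{PQ} has order $0$ in the half-plane and order $\ord_{z+s}P\ge0$ outside it.
Each $P_K$ is regular in the half-plane by \eqref{ineq} and has order $0$ outside it. Thus (ii) holds.
\end{proof}

\begin{example}
Take $\se=0110$ and a rational weight of degree $0$. The $\Y(\gl_{2|2})$-module $L(\la)$ is
finite-dimensional if and only if $\la_3(u)/\la_2(u)=R(u)/R(u-1)$ and $\la_4(u)/\la_1(u)=P(u)/P(u+1)$
for monic polynomials $R$ and $P$, and the three functions
\[
P(u)\frac{\la_2(u-1)}{\la_1(u-1)},\qquad P(u)\frac{\la_3(u-1)}{\la_1(u-1)},\qquad
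P(u)\frac{\la_3(u-1)\,\la_2(u-2)}{\la_1(u-1)\,\la_1(u-2)}
\]
are polynomials.\qed
\end{example}

A pair of neighbours contributes $2^{j-i-1}$ polynomiality conditions. All of them are needed,
for every $\se$, even without a shift. To state this, consider the group $\Gamma$ of rational weights
of degree $0$ such that, for each pair of neighbours $(i,j)$, equation \eqref{PQ} with $Q=1$ has
a monic rational solution $P$. This solution is unique, and we denote the functions \eqref{PK} by $P^{ij}_K$.
They depend multiplicatively on the weight.

\begin{prop}\label{prop:sharp}
For any neighbours $i<j$ and any $K\subset\{i+1,\dots,j-1\}$ there is a weight in $\Gamma$ for which
$P_K^{ij}$ is the only one of the functions $P^{ab}_{K'}$ that is not a polynomial.
\end{prop}

\begin{proof}
By the symmetry \eqref{flip} we may take $i$ even. Let $K=\{k_1>\dots>k_t\}$. Put
$\la_{k_l}=(u+t+1)/(u+l)$, and $\la_k=(u+t+1)/u$ for all other odd $k$. For even $a$ put $\la_a=1$ if
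$a\le i$ and $\la_a=P(u)/P(u+1)$ if $a\ge j$. Here $P(u)=u^{t-1}R(u)$, and $R$ is a monic polynomial with nonzero
integer roots. All zeros and poles are integers, so $\la\in\Gamma$. For $K'=\{k'_1>\dots>k'_{t'}\}$ we have
\[
\ord_0P^{ij}_{K'}=t-1-\#\{l\le\min(t,t'):k'_l=k_l\}+
\begin{cases}1&\text{if }t'>t,\\0&\text{otherwise.}\end{cases}
\]
This is negative exactly when $K'=K$. Choose $R$ to cancel all nonzero poles of the $P^{ij}_{K'}$.

Now let $(a,b)\ne(i,j)$ be another pair of neighbours. The poles of all $P^{ab}_{K'}$ are integers in some
interval $[-M,M]$ with $M\in\ZZ_{>0}$. Choose a weight $\nu$ with $\nu_c=1+\al_cu^{-1}$ as follows.
The $\al_c$ lie in $\ZZ$ for $c$ of the parity of $a$, and in $\frac12+\ZZ$ otherwise.
Within each parity class the numbers $s_c\al_c$ decrease by steps of at least $N$. Finally,
$s_a\al_a=-s_a\al_b=M+N$. Then $\nu\in\Gamma$, and for any neighbours $c<d$ its functions are the polynomials
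\[
P^{cd}_{K'}(u)=\prod_{l=1}^{t'}(u+\al_{k'_l}-s_cl)\prod_{l=t'+1}^{s_c(\al_c-\al_d)}(u+\al_c-s_cl).
\]
For $(c,d)=(a,b)$ they vanish at all integers of $[-M,M]$. For $(c,d)=(i,j)$ they do not vanish at $0$:
all integer parameters have absolute value greater than $N$, and $\al_i,\al_j$ have the same sign if they are integers.
So multiplication by a high power of $\nu$ removes the poles for the pair $(a,b)$, creates no new poles,
and keeps the pole of $P_K^{ij}$. It remains to do this for each $(a,b)\ne(i,j)$.
\end{proof}

Finally, let $\pi$ be a pyramid with rows of lengths $p_1\le\dots\le p_N$ and parities $\se_1,\dots,\se_N$.
The rows are the Jordan blocks of an even nilpotent element of a general linear Lie superalgebra, and every even nilpotent
orbit arises in this way. By \cite{P21}, the associated finite $\Wc$-superalgebra $\Wc(\pi)$ is a quotient of
$\Y^{\se}(\si)$, where $\si_{j,j+1}+\si_{j+1,j}=p_{j+1}-p_j$. By \cite[Sec.~5]{LP}, its irreducible highest weight
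modules are precisely the $L^{\se}(\la)$ for which each $\la_a(u)$ is a monic polynomial of degree $p_a$.
Theorem~\ref{thm:fd} therefore gives the following classification, obtained in \cite{LP} for standard $\se$.

\begin{cor}\label{cor:w}
For any pyramid $\pi$, the finite-dimensional irreducible $\Wc(\pi)$-modules are parametrized by the
tuples of monic polynomials $(\la_1(u),\dots,\la_N(u))$ of degrees $p_1,\dots,p_N$ whose root multiplicities
satisfy the linear inequalities \eqref{ineq}.\qed
\end{cor}

\begin{remark}
The criterion for the Yangian of $\osp_{2n+1|2m}$, conjectured by Molev and Ragoucy~\cite{MR} and proved in
\cite[Thm~1.1]{HL}, contains one recursive condition. It requires that
$\la_{m+n+1}(u)/\la_m^{[n]}(u)=P(u+1)/P(u)$ for a monic polynomial $P$, where $\la_m^{[n]}$ is obtained by
reflecting $\la_m$ past $\la_{m+1},\dots,\la_{m+n}$. By Lemma~\ref{lem:inv}, this says exactly that the pair
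$(m,m+n+1)$ is admissible for the parity sequence $1^m0^n1$. So that criterion also takes a closed form.\qed
\end{remark}

\end{document}
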